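\documentclass[a4paper,11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\longrightarrow}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathfrak P}
\newcommand{\sS}{\mathfrak S}
\newcommand{\hb}{{\bar h}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
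\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Abel's theorem for nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fibers of the completed $d$-th Abel map of a nodal curve,
for every $d\geq 1$, every one-parameter smoothing and every compactified
Picard scheme. The fiber over a sheaf is the reduced scheme of divisors of
sections of its twists, and it is rationally chain connected. The image of the
map is normal and Cohen--Macaulay, with rational singularities and reduced
closed fiber. We deduce a necessary and sufficient condition for the map to be
an embedding. This extends to all degrees the theorem of Caporaso and Esteves on
the first Abel map.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The $d$-th Abel map of a smooth projective curve $C$ sends an effective divisor
to its class:
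$$
\begin{array}{ccc}
\Sym^dC&\la&\Pic^dC\\
D&\mapsto&\O_C(D).
\end{array}
$$
Two classical theorems describe it. By Abel's theorem, its fibers are, as
schemes, the complete linear systems. Hence it is an embedding exactly when $C$
has no $g^1_d$. By Kempf's theorem \cite{Ke}, its image $W_d(C)$ is normal and
Cohen--Macaulay, with rational singularities.

Do these theorems survive when $C$ degenerates to a reducible curve $X$?
Caporaso and Esteves \cite{CE} treated degree $1$. For a regular smoothing
$f:\X\to B$ of a $1$-general stable curve, they extended the first Abel map to a
morphism from $\X$ to Caporaso's compactified Picard scheme. They proved that two
distinct points have the same image if and only if they lie on the same
separating tree of lines. For $d>1$ they defined the map on $d$-tuples of smooth
points only. In this paper we prove both classical theorems for every nodal curve
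and every~$d$.

Let $f:\X\to B$ be any smoothing of $X$ over a discrete valuation ring, and $P$
any compactified Picard scheme of degree $d$ of $f$. We do not assume that $\X$ is
regular, that $X$ is $d$-general or that $P$ is a fine moduli space, and the
characteristic is arbitrary. In general the Abel map is only a rational map on
$\Sym^d_B\X$. Normalizing the closure of its graph gives a morphism
$\alpha:S\to P$, through which every normal resolution factors. The existence of
$\alpha$ is formal, and the problem is to describe it. This is done in
Theorem~\ref{main}, which has two halves.

The first half concerns the fibers. To a sheaf $I$ parametrized by $P$ we attach
an explicit set $\|I\|$ of divisors on the normalization of $X$, the divisors of
sections of the twists of $I$; see Definition~\ref{limit}. We show that the
scheme-theoretic fiber of $\alpha$ over $I$ is reduced and equal to $\|I\|$. It
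may be reducible, but any two of its points are joined by a chain of rational
curves, and its structure sheaf has no higher cohomology. The separating trees of
lines of \cite{CE} are the positive-dimensional fibers for $d=1$.

The second half concerns the image $W$ of $\alpha$. We show that
$R\alpha_*\O_S=\O_W$, and that $W$ is normal and Cohen--Macaulay, with rational
singularities. Moreover, the flat limit of $W_d$ is reduced.

It follows that $\alpha$ is a closed embedding as soon as it is injective, and
Corollary~\ref{embed} says exactly when this happens. The degree-$1$ theorem of
\cite{CE} is recovered in \ref{degone}. The restriction to one-parameter families
cannot be dropped: over the versal deformation of a stable curve the fibers can
be disconnected; see Example~\ref{versal}.

\

Abel maps of integral curves, with the Hilbert scheme as source, were constructed
by Altman and Kleiman \cite{AK}, who showed that their fibers are projective
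spaces. For reducible curves, the degree-$1$ map was studied further in
\cite{CCE} and \cite{AAP1}. Explicit resolutions were found for curves of compact
type in \cite{CP}, for curves with two components in \cite{ACP}, and in degree $2$
in \cite{CEP} and \cite{AAP2}; a tropical criterion for resolving the map is
in \cite{AAP1}. Less is known about the fibers. The closest results are those of
Esteves and Osserman \cite{EO}, who relate the fibers to limit linear series when
$X$ has two components and one node, and of Abreu, Andria and Pacini \cite{AAP2},
who characterize injectivity in degree $2$ for regular smoothings of curves
without separating nodes and the trivial polarization. The image was studied by
Brannetti \cite{Br} for irreducible curves, curves of compact type and binary
curves, and by Caporaso \cite{C2} in degree $g-1$.

Our proof uses several known ideas. We add a large divisor and then impose
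vanishing along it, as in \cite{Ke} and in Osserman's construction of limit linear
series \cite{Os}. The ambient space we obtain is a relative version of a Mustafin
variety of lattices in one apartment; see \cite{CHSW}, and \cite{HZ} for the link
with limit linear series. The fibers are shown to be reduced by means of the
Cartwright--Sturmfels ideals of Conca, De Negri and Gorla \cite{CDG}. The chains
of rational curves are modeled on the tropical convexity of linear systems; see
\cite{HMY} and \cite{AB}. The main new steps are the toric model near a sheaf that
is not invertible, and the vanishing Lemma~\ref{vanish}.

Section~\ref{abel} contains the definitions and the main theorem. The toric model
is built in Section~\ref{model}. We use it to compute the fibers in
Section~\ref{fibers}, and to study the image in Section~\ref{image}.
Section~\ref{inj} deals with injectivity and with larger bases.

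\section{Abel maps to compactified Picard schemes}
\label{abel}

\begin{nota}{\it Setup.}
Let $k$ be an algebraically closed field. Put $R:=k[[t]]$, $K:=k((t))$ and
$B:=\Spec R$. Let $\bar K$ be an algebraic closure of $K$, with valuation ring
$\bar R$ and $\val t=1$, and fix compatible powers $t^a$ for $a\in\Q$. A
{\it smoothing} of a connected projective nodal curve $X$ is a flat projective
morphism $f:\X\to B$ with closed fiber $X$ and smooth generic fiber $\X_K$. We fix
$f$ and an integer $d\geq1$, and let $g$ be the arithmetic genus of $X$.

The irreducible components of $X$ are denoted $X_v$, for $v\in V$, and $X'_v$ is
the union of the components other than $X_v$. Let $\nu:X^\nu\to X$ be the
normalization. A {\it branch} is a point $h\in X^\nu$ over a node. We write $\hb$
for the other branch of the same node, and $v(h)$ for the component of $h$. A node
and its branches are {\it external} if $v(h)\neq v(\hb)$. Let $E$ be the set of
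external nodes. At each node we choose formal coordinates on $\X$ with
$$
x_hx_\hb=t^{\ell_h},\qquad \ell_h=\ell_\hb\geq1,
$$
where $x_h$ is a local parameter on the branch $h$.

A {\it sheaf on $X$} means a torsion-free rank-$1$ sheaf $I$, and its degree is
$\chi(I)-\chi(\O_X)$. Given $I$, let $L$ be the line bundle $\nu^*I/\text{torsion}$.
Put $\epsilon_h:=0$ if $I$ is invertible at the node $\nu(h)$, and $\epsilon_h:=1$
otherwise.

We say that a scheme $Y$ has {\it rational singularities} if it is normal and
Cohen--Macaulay, and $\pi_*\omega_{Y'}=\omega_Y$ for every proper birational map
$\pi:Y'\to Y$ with $Y'$ normal. This is pseudo-rationality in the sense of
\cite{LT}, and in characteristic $0$ it is the usual notion. Projective spaces
parametrize lines.
\end{nota}

\begin{nota}\label{cps}{\it Compactified Picard schemes.}
Consider the stack of degree-$d$ sheaves on the fibers of $f$, rigidified by the
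scalars. Let $\sP$ be an open substack of finite type that contains the generic
fiber and has a good moduli space $q:\sP\to P$, with $P$ a proper $B$-scheme. We
call $P$ a {\it compactified Picard scheme} of $f$. Each closed point of $P$ is
the image $[I]$ of a unique closed point $I$ of $\sP$. We call these sheaves
{\it polystable}.

Examples are the fine moduli schemes of \cite{Es}, for which $\sP=P$, and the
moduli schemes of semistable sheaves for any polarization; see \cite{FPV}. The
canonical polarization gives Caporaso's compactification \cite{C1}, by \cite{Pa}.
When $X$ is $d$-general this is the scheme $\overline{P^d_f}$ of \cite{CE}.

We use the following properties of a good moduli space $q$ of a Noetherian stack;
see \cite{Al}, Section~4. The functor $q_*$ is exact, preserves coherence, and
satisfies $q_*q^*=\mathrm{id}$ on quasi-coherent sheaves. The map $q$ is surjective
and universally closed, commutes with base change, and preserves normality and
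reducedness.
\end{nota}

\begin{nota}\label{completed}{\it The completed Abel map.}
Let $S$ be the normalization of the closure in $\Sym^d_B\X\times_BP$ of the graph
of the Abel map of $\X_K$. Its projections are denoted
$$
\rho:S\la\Sym^d_B\X\quad\text{and}\quad\alpha:S\la P.
$$
We call $\alpha$ the {\it completed $d$-th Abel map}. The map $\rho$ is an
isomorphism over every open set on which the rational Abel map is defined. In
particular $\alpha$ completes the symmetrization of the map $\alpha^d_f$ of
\cite{CE}, Prop.~3.10. Let $W\subseteq P$ be the image of $\alpha$, that is, the
closure of $W_d(\X_K)$.

The same construction with $\sP$ in place of $P$ gives a stack $\sS$, finite over
$\Sym^d_B\X\times_B\sP$, and a map $\tilde\alpha:\sS\to\sP$. The direct image of
$\O_\sS$ on $\Sym^d_B\X\times_BP$ is a finite normal algebra, flat over $B$, whose
generic fiber is the structure sheaf of the graph. So its spectrum is $S$, and we
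get a good moduli space $q':\sS\to S$.
\end{nota}

\begin{defi}\label{limit}
Let $I$ be a sheaf on $X$. For a function $\phi:V\to\Q$ put
$$
\delta_h:=\frac{\phi(v(\hb))-\phi(v(h))}{\ell_h}.
$$
Let $H_\phi(I)$ be the vector space of rational sections $s=(s_v)_{v\in V}$ of $L$
that are regular away from the branches and satisfy the following at each
branch~$h$.
\begin{enumerate}[(i)]
\item If $\epsilon_h=1$, then $\ord_hs>\delta_h-1$.
\item If $\epsilon_h=0$, then $\ord_hs\geq\delta_h$. If moreover $\delta_h\in\Z$,
then
$$
(x_h^{-\delta_h}s)(h)=(x_\hb^{-\delta_\hb}s)(\hb)
$$
in the fiber of $I$ at the node.
\end{enumerate}
Call $s$ {\it nondegenerate} if $s_v\neq0$ for every $v$. The {\it limit linear
system} of $I$ is the following set of divisors on $X^\nu$:
$$
\|I\|:=\{\dv s:\ s\in H_\phi(I)\text{ for some $\phi$, and $s$ is nondegenerate}\}.
$$
\end{defi}

Thus $H_0(I)=H^0(X,I)$. If $\X$ is regular, $I$ is invertible and $\phi$ is
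integral, then $H_\phi(I)$ is the space of sections of
$I\otimes\O_\X(-\sum\phi(v)X_v)$. We identify $\dv s$ with the tuple of lines
$([s_v])_v$. By Lemma~\ref{bound} below, the poles of the $s_v$ are bounded, so
$\|I\|$ is a subset of a product of projective spaces.

\begin{thm}\label{main}
Let $f$ be a smoothing of a nodal curve $X$, let $d\geq1$, and let $P$ be a
compactified Picard scheme of degree $d$ of $f$.
\begin{enumerate}[{\rm (i)}]
\item For each polystable sheaf $I$ on $X$, the set $\|I\|$ is closed, and the
scheme-theoretic fiber $\alpha^{-1}([I])$ is isomorphic to $\|I\|$ with its reduced
structure. On this fiber,
\begin{equation}\label{cycle}
\rho(D)=\nu_*D+(\text{sum of the nodes where $I$ is not invertible}).
\end{equation}
Any two of its points are joined by a chain of at most $\#V$ rational curves, and
$H^i(\|I\|,\O)=0$ for $i>0$.
\item We have $\alpha_*\O_S=\O_W$ and $R^i\alpha_*\O_S=0$ for $i>0$.
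\item Both $S$ and $W$ have rational singularities. Their closed fibers are reduced
and Cohen--Macaulay.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{model}--\ref{image}. It starts with a bound on
the twists.

\begin{lemma}\label{bound}
Put $c:=2\,\#E+\sum_v|\deg_{X^\nu_v}L|$ and $c':=c(1+\#E)$. Let $\phi:V\to\Q$ and
$a\in\Q$. Suppose that for each $v$ with $\phi(v)\leq a$ there is a nonzero rational
section $s_v$ of $L$ on $X_v^\nu$, regular away from the external branches, with
$\ord_hs_v>\delta_h-1$ at those branches. Then $\delta_h\leq c$ whenever
$\phi(v(h))\leq a<\phi(v(\hb))$.

In particular, if $s\in H_\phi(I)$ is nondegenerate, then $|\delta_h|\leq c$ and
$-c\leq\ord_hs\leq c'$ for every external branch $h$.
\end{lemma}

\begin{proof}
The orders of $s_v$ at the external branches add up to at most $\deg_{X_v^\nu}L$.
So the sum of the $\delta_h$ with $\phi(v(h))\leq a$ is at most $c$. The terms with
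$\phi(v(\hb))\leq a$ cancel in pairs, and the others are positive. This proves the
first assertion. Applying it for all $a$ gives $|\delta_h|\leq c$, whence
$\ord_hs\geq-c$. The upper bound follows from the first sentence of the proof.
\end{proof}

The space $H_\phi(I)$ depends only on the integers $\lfloor\delta_h\rfloor$. So only
finitely many of these spaces contribute to $\|I\|$.

\section{A toric model for the Abel map}
\label{model}

In this section we fix a sheaf $I$ on $X$ that belongs to $\sP$.

\begin{nota}{\it Deformations of $I$.}
Let $\I$ on $\X_T$ be a miniversal deformation of $I$ over $B$, with
$T=\Spec R_I$ and $R_I$ complete. The map $T\to\sP$ is flat with geometrically
regular fibers. Take a variable $u_h$ for each branch with $\epsilon_h=1$, and put
$u_h:=1$ if $\epsilon_h=0$. Consider the normal affine toric variety
$$
T_0:=\Spec k[t,u_h]/(u_hu_\hb-t^{\ell_h}:\ \epsilon_h=1).
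$$
We need the following description; see \cite{Fa}, Section~3 and \cite{CKV},
Section~3. The ring $R_I$ is a power series ring over the completed local ring of
$T_0$ at the origin. The completed stalk of $\I$ at a node has generators
$\xi_h,\xi_\hb$ and relations
$$
x_\hb^{\epsilon_h}\xi_h=u_h\xi_\hb,\qquad x_h^{\epsilon_h}\xi_\hb=u_\hb\xi_h.
$$
The element $\xi_h$ induces a generator of $L$ at $h$. After inverting $t$ we have
\begin{equation}\label{flip}
x_h^i\xi_h=u_ht^{i\ell_h}\,x_\hb^{-i-\epsilon_h}\xi_\hb\qquad(i\in\Z).
\end{equation}
Accordingly, an {\it index} at the node is a pair $j=(h,i)$ with $i\in\Z$, where
$(h,i)$ is identified with $(\hb,-i-\epsilon_h)$. Each index can be written $(h,i)$
with $i\geq0$, and then we put $b_j:=x_h^i\xi_h$. The $b_j$ form a topological
$R_I$-basis of the completed stalk.
\end{nota}

\begin{nota}\label{twists}{\it Twists.}
Fix a positive common multiple $N$ of the $\ell_h$ such that
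$$
n_h:=N/\ell_h>(c'+2)\,\#V\quad\text{for all }h.
$$
Let $A\subset\X$ be a general section of a high power of an ample line bundle. It is
a disjoint union of sections of $f$ that miss the nodes, and it can be chosen to miss
any given finite subset of $X$. The divisor $NX'_v$ is Cartier, with equation
$x_h^{n_h}$ at an external node with $v(h)=v$. Put
$$
\I_v:=\I(NX'_v),\qquad\F:=\I(A),\qquad\F_v:=\I_v(A),\qquad F_v:=\F_v|_X.
$$

For $e\in E$, let $J_e$ be the set of indices $(h,i)$ at $e$ with
$-n_h\leq i\leq n_h-\epsilon_h$. This condition does not depend on the
representative. For an index $j=(h,i)$ at $e$ with $i\geq0$, put
$$
m_{j,v}:=\begin{cases}
1&\text{if }v=v(h),\\
u_ht^{i\ell_h}&\text{if }v=v(\hb)\text{ and }j\in J_e,\\
t^N&\text{otherwise.}
\end{cases}
$$
By \eqref{flip}, the $b_j/m_{j,v}$ form a topological basis of the completed stalk
of $\F_v$ at $e$. Moreover, for $j=(h,i)\in J_e$, with $i$ of either sign,
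\begin{equation}\label{ratio}
b_j/m_{j,v(h)}=x_h^i\xi_h\quad\text{and}\quad m_{j,v(\hb)}/m_{j,v(h)}=u_ht^{i\ell_h}.
\end{equation}
\end{nota}

The next lemma makes these local bases global.

\begin{lemma}\label{basis}
If $A$ has large degree, there are finite sets $J_w$ for $w\in V$, and sections
$\sigma_j\in H^0(\F)$ indexed by $J:=\coprod_eJ_e\sqcup\coprod_wJ_w$, with the
following properties. For $j\in J_w$ put $m_{j,w}:=1$, and $m_{j,v}:=t^N$ if $v\neq w$.
\begin{enumerate}[{\rm (i)}]
\item For each $v$, the $\sigma_j/m_{j,v}$ form a basis of the $R_I$-module
$\Lambda_v:=H^0(\F_v)$, and $\Lambda_v\otimes k=H^0(F_v)$. Denote the corresponding
coordinates by $z_{j,v}$.
\item If $s\in H^0(F_v)$ and $j=(h,i)\in J_e$ with $v(h)=v$, then $z_{j,v}(s)$ is the
coefficient of $x_h^i\xi_h$ in the Laurent expansion of $s$ at $h$.
\item A section $s\in H^0(F_v)$ vanishes outside $X_v$ if and only if $z_{j,v}(s)=0$
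for all $j$ with $m_{j,v}=t^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_w\subseteq\F(-NX'_w)|_X$ be the subsheaf of sections vanishing outside $X_w$.
Multiplication by $1$ if $v=w$, and by $t^{-N}$ otherwise, gives a map
$\F(-NX'_w)\to\F_v$. It is an isomorphism along $X_w\smallsetminus E$, so it embeds
$Q_w$ in $F_v$. At an external branch $h$ on $X_w$, the image is spanned by the
$b_j/m_{j,v}$ with $j=(h,i)$ and $i>n_h-\epsilon_h$. Hence we have exact sequences
\begin{equation}\label{seq}
0\la\bigoplus_wQ_w\la F_v\la\bigoplus_{e\in E}k^{J_e}\la0.
\end{equation}
For large $A$ the sheaves $F_v$ and $\F(-NX'_w)|_X$ have no $H^1$. Lift a basis of
$H^0(Q_w)$ to sections $\sigma_j$ of $\F(-NX'_w)$, indexed by a set $J_w$.

For $j\in J_e$ put $\mathcal G_j:=\F\cap\bigcap_vm_{j,v}\F_v$. This is the twist by
$A$ of a coherent sheaf that does not depend on $A$, and its completed stalk at $e$
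contains $b_j$. Let $\mathfrak n$ be the ideal of the finite set $E$ in $\X_T$. By
Serre vanishing, for large $A$ there is $\sigma_j\in H^0(\mathcal G_j)$ that is
congruent modulo $\mathfrak n^{2N+1}\mathcal G_j$ to $b_j$ at $e$, and to $0$ at the
other external nodes. The ideal $\mathfrak n^{2N+1}$ kills the last term of
\eqref{seq}, so $\sigma_j/m_{j,v}$ maps to the $j$-th basis vector there. Thus the
$\sigma_j/m_{j,v}$, for $j\in J$, restrict to a basis of $H^0(F_v)$. Part (i) follows
by base change and Nakayama's lemma, and (ii) follows from \eqref{ratio}.

Outside $X_v$ we have $\F=t^N\F_v$. So if $m_{j,v}\neq t^N$, the restriction of
$\sigma_j/m_{j,v}$ to $X$ vanishes outside $X_v$. Conversely, let $s$ vanish outside
$X_v$. If $j=(h,i)\in J_e$ with $i\geq0$ and $m_{j,v}=t^N$, then $v(h)\neq v$, and
$z_{j,v}(s)$ is a Laurent coefficient of $s$ at $h$. Hence it is zero. Subtracting the
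terms with $m_{j,v}\neq t^N$, we may assume that $s\in\bigoplus_{w\neq v}H^0(Q_w)$.
Then $s=0$.
\end{proof}

\begin{nota}\label{M}{\it The ambient scheme.}
Let $M_0\subseteq T_0\times\prod_v\PP(k^J)$ be the closure of the torus of points with
coordinates $z_{j,v}=m_{j,v}z_j$, where $t$ and all the $z_j$ are nonzero. Put
$M:=M_0\times_{T_0}T$. By Lemma~\ref{basis} and the flatness of $T\to T_0$, the
scheme $M$ is the closure in $\prod_v\PP(\Lambda_v)$ of the diagonal copy of
$\PP H^0(\F_K)$. Let $M_I$ be its fiber over the closed point of $T$.

Since $M$ is flat over $R$, each of its closed points lifts to an $\bar R$-point. So
the closed points are obtained as follows. Give values in $\bar R$ to the variables
$u_h$, with $\val u_h>0$ and $u_hu_\hb=t^{\ell_h}$. Choose $0\neq z\in\bar K^J$, and put
\begin{equation}\label{lift}
\phi(v):=\min_j\val(m_{j,v}z_j),\qquad
z_{j,v}:=\text{residue of }t^{-\phi(v)}m_{j,v}z_j.
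\end{equation}
Let $s_v\in H^0(F_v)$ be the section with these coordinates.

Each $m_{j,v}$ divides $t^N$, and for each $j$ some $m_{j,v}$ equals $1$. Hence
$\min\phi=\min_j\val z_j$ and $\max\phi\leq\min\phi+N$. By Lemma~\ref{basis}\,(iii),
\begin{equation}\label{support}
\text{if }\phi(v)<\min\phi+N,\text{ then $s_v$ vanishes outside $X_v$.}
\end{equation}
In that case we view $s_v$ as a nonzero rational section of $I(A)$ on $X_v$, regular
away from $E$.

Let $j=(h,i)\in J_e$. By \eqref{ratio}, before taking residues, $z_{j,v(\hb)}$ is the
product of $z_{j,v(h)}$ and
$$
\gamma_j:=u_ht^{(i-\delta_h)\ell_h}.
$$
Therefore
\begin{equation}\label{rel}
\begin{array}{ll}
z_{j,v(h)}=0&\text{if }\epsilon_h=1\text{ and }i\leq\delta_h-1,\\
z_{j,v(h)}=0&\text{if }\epsilon_h=0\text{ and }i<\delta_h,\\
z_{j,v(h)}=z_{j,v(\hb)}&\text{if }\epsilon_h=0\text{ and }i=\delta_h.
\end{array}
\end{equation}
Since $|\delta_h|\leq n_h$, Lemma~\ref{basis}\,(ii) shows that these are exactly the
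conditions of Definition~\ref{limit} at the external branches.

Finally, let $\Omega\subseteq\prod_v\PP(k^J)$ be the open set where
$\ord_hs_{v(h)}\leq c'$ for every external branch $h$. In coordinates, this says that
$z_{(h,i),v(h)}\neq0$ for some $i\leq c'$.
\end{nota}

\begin{lemma}\label{points}
The closed points of $M_I\cap\Omega$ are the tuples $([s_v])$, where $s$ is a
nondegenerate element of some $H_\phi(I(A))$ with $\ord_hs\leq c'$ at all external
branches.
\end{lemma}

\begin{proof}
In both directions we have $|\delta_h|<c'+1$ for all $h$, so $\max\phi-\min\phi<N$.
By \eqref{support} and \eqref{rel}, every closed point of $M_I\cap\Omega$ has the
stated form.

Conversely, let $s$ be given. As $\ord_hs>-n_h$, each $s_v$ extends by zero to a
section of $F_v$. Its coordinates $z_{j,v}$ satisfy \eqref{rel}, and vanish when
$m_{j,v}=t^N$. We construct $u$ and $z$. For $j\in J_v$ put $z_j:=t^{\phi(v)}z_{j,v}$.
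For $j=(h,i)\in J_e$ we want $\beta_j\in\bar R$ such that $\gamma_j\beta_j\in\bar R$ and
$$
(\beta_j,\gamma_j\beta_j)\ \text{ has residue }\ (z_{j,v(h)},z_{j,v(\hb)}).
$$
If $\epsilon_h=0$, or if $\delta_h\notin(i,i+1)$, such a $\beta_j$ exists for any choice
of $u_h$, by \eqref{rel} applied to $h$ and $\hb$. At each node at most one index
remains. For that index we can choose $u_h$ so that $\gamma_j$ is any given element of
valuation close to $0$, and so any pair of residues can be obtained. Put
$z_j:=t^{\phi(v(h))}\beta_j/m_{j,v(h)}$.

Now $\val z_j\geq\min\phi$ for all $j$. So $t^{-\phi(v)}t^Nz_j$ has residue $0$ for all
$j$ and $v$, and \eqref{lift} returns the given coordinates.
\end{proof}

\begin{lemma}\label{charts}
At the points of $M_I\cap\Omega$, the variety $M_0$ is normal, and the schemes
$M_0\cap\{t=0\}$ and $M_I$ are reduced.
\end{lemma}

\begin{proof}
Say that $j$ is incident to $v$ if $j\in J_v$, or if $j\in J_e$ with $e\in X_v$. The
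points in question lie in charts $\{z_{j(v),v}\neq0\text{ for all }v\}$ with $j(v)$
incident to $v$. Put $y_v:=m_{j(v),v}z_{j(v)}$. The chart is $\Spec k[\Sigma]$, where
$\Sigma$ is the monoid generated by $t$, the $u_h$ and all the $m_{j,v}z_j/y_v$. It
contains $t^Ny_w/y_v$, because $m_{j(w),v}$ divides $t^N$. Also
$t^Nz_j/y_v=(z_j/y_w)(t^Ny_w/y_v)$, where we may take $w$ with $m_{j,w}=1$. So $\Sigma$
is generated by $t$ and the monomials
\begin{equation}\label{gens}
u_h,\qquad t^Ny_w/y_v,\qquad m_{j,v}z_j/y_v\quad(j\text{ incident to }v).
\end{equation}

Let $G$ be the group of Laurent monomials in the $u_h$ and $z_j$, modulo powers of
$t$. We claim that $G$ has a basis in which each monomial \eqref{gens} is a quotient
of two basis elements. Choose a branch $h$ at each node $e$, and put
$$
y_e:=u_hy_{v(h)},\qquad y_j:=m_{j,v(\hb)}z_j\ \ (j\in J_e),\qquad y_j:=z_j\ \ (j\in J_v).
$$
Regard the $y_v$ for a moment as new independent variables. Then the $y_v$, the $y_j$
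and the $y_e$ with $\epsilon_h=1$ form a basis of the enlarged group. By \eqref{ratio},
the monomials \eqref{gens} become $(y_e/y_{v(h)})^{\pm1}$, $y_w/y_v$, $y_j/y_v$ or
$y_j/y_e$. In particular, each relation $m_{j(v),v}z_{j(v)}/y_v=1$ identifies two basis
elements. The claim follows.

Let $\chi_1,\dots,\chi_r$ be the monomials \eqref{gens}. By the claim, their classes
are the columns of the incidence matrix of a directed graph. So for each Laurent
monomial $\chi$ the polyhedron
$$
\{\lambda\in\RR^r_{\geq0}:\ \chi=\textstyle\prod\chi_i^{\lambda_i}\text{ in }G\otimes\RR\}
$$
is the convex hull of its integer points; see \cite{Sr}, Chapter~19. Suppose that
$\chi^b=t^{a_0}\prod\chi_i^{a_i}$ with $b>0$ and all $a_i\geq0$. Then $(a_0,\dots,a_r)/b$
is a weighted mean of integer vectors $(\lambda_0,\dots,\lambda_r)$ such that
$\chi=t^{\lambda_0}\prod\chi_i^{\lambda_i}$ and $\lambda_1,\dots,\lambda_r\geq0$. One of them
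has $\lambda_0\geq0$. So $\chi\in\Sigma$, and $k[\Sigma]$ is normal.

If one of these vectors has $\lambda_0>0$, then $\chi\in(t)$. Otherwise $a_0=0$ and they
all have $\lambda_0=0$. In that case $a_i>0$ implies $\chi\in(\chi_i)$. Thus the monomial
ideals $(t)$ and $(t,u_h:\epsilon_h=1)$ are radical.
\end{proof}

\begin{nota}{\it The local model.}
Each component $p$ of $A$ meets exactly one $X_v$. Evaluation along $p$ is a linear
form on $\Lambda_v$. Let $Z\subseteq M$ be the zero scheme of these $\deg A$ linear forms,
and $Z_I$ its fiber over the closed point of $T$.
\end{nota}

\begin{prop}\label{Z}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item The closed points of $Z$ lie in $\Omega$, and they are the elements of $\|I\|$.
\item The scheme $Z$ is flat over $B$ and does not depend on $A$. Its $\deg A$
equations form a regular sequence on $M$.
\item The scheme $Z$ is normal and $Z\otimes_Rk$ is reduced. The local ring of $Z$ at
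a closed point is a pure subring of a regular local ring.
\end{enumerate}
\end{prop}

\begin{proof}
Write a closed point of $Z$ as in \eqref{lift}. If $\phi(v)<\min\phi+N$, then by
\eqref{support} and the equations of $Z$, the section $s_v$ is a nonzero rational
section of $I$ on $X_v$, regular away from $E$. By \eqref{rel}, Lemma~\ref{bound} applies
to every $a<\min\phi+N$. As $X$ is connected, each value $a<\min\phi+N$ of $\phi$ is
either the maximum, or is followed by a value at most $a+c\max\ell_h$. By the choice of
$N$, all the values of $\phi$ are then less than $\min\phi+N$. So $s\in H_\phi(I)$ is
nondegenerate, and the point lies in $\Omega$ by Lemma~\ref{bound}. The converse follows
from Lemmas~\ref{bound} and \ref{points}. This proves (i).

For the rest we move $A$. Let $|\I_v|$ be the $T$-scheme of fiberwise nonzero sections
of $\I_v$, up to scalars. It is the closed subscheme of $\PP(\Lambda_v)$ of sections
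vanishing on $A$. Let $Z(\I)$ be the closure in $\prod_v|\I_v|$ of the diagonal copy of
$|\I_K|$. It does not depend on $A$, and its formation commutes with flat base change.

Let $T':=\Spec R_I[[\theta]]$, with one variable $\theta_p$ for each component $p$ of $A$.
Let $A'\subset\X_{T'}$ be obtained by translating each $p$ by $\theta_p$ in a local
coordinate. Define $Z'\subseteq M_{T'}$ like $Z$, evaluating along $A'$ instead of $A$.
Let $z$ be a closed point of $Z$. The equation of $Z'$ attached to $p$ is a power series
in $\theta_p$ over $\widehat\O_{M,z}$. It is nonzero modulo the maximal ideal, because
$s_v$ is nonzero on $X_v$. By Weierstrass preparation, $\widehat\O_{Z',z}$ is a finite
free $\widehat\O_{M,z}$-module. Its rank is $1$ if $A$ misses the divisor $z\in\|I\|$.

In particular $Z'$ is flat over $B$. So $Z'=Z(\I')$, where $\I':=\I(A-A')$. By
versality, $\I'\cong\tau^*\I$ for a retraction $\tau:T'\to T$ over $B$, by an isomorphism
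that is the identity over $T$. The map $(\tau,\theta)$ is an automorphism of $T'$. Hence
$\tau$ is flat, and $Z'\cong Z(\I)\times_{T,\tau}T'$. Restricting to $T$ gives $Z=Z(\I)$,
and so
$$
\widehat\O_{Z',z}\cong\widehat\O_{Z,z}[[\theta]]\quad\text{as $R$-algebras}.
$$
It follows that $Z$ has codimension $\deg A$ in $M$ at $z$. Normal toric varieties are
Cohen--Macaulay, so (ii) follows from Lemma~\ref{charts}.

For (iii), choose $A$ missing the divisor $z$. Then
$\widehat\O_{Z,z}[[\theta]]\cong\widehat\O_{M,z}$. By Lemma~\ref{charts} this is a completed
normal toric ring, which is reduced modulo $t$. Such a ring is a direct summand of a
power series ring over $k$.
\end{proof}

\begin{prop}\label{chart}
We have $Z\cong\sS\times_\sP T$. On closed points, the induced map $Z\to\Sym^d_B\X$ is
given by \eqref{cycle}.
\end{prop}

\begin{proof}
Both schemes have generic fiber $|\I_K|=\Sym^d\X_K\times_{\Pic^d\X_K}T_K$. Let
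$\Gamma\subseteq Z\times_B\Sym^d_B\X$ be the closure of the graph of $Z_K\to\Sym^d\X_K$. A
closed point $(D,D')$ of $\Gamma$ lifts to $\bar R$. So $D'$ is the limit of the divisor
of a section $\tilde s$ on $\X_{\bar K}$, whose rescalings $t^{-\phi(v)}\tilde s$ reduce
to sections $s_v$ with $\dv s=D$.

At a smooth point of $X$, the cycles $D$ and $D'$ clearly agree. On the annulus
$0<\val x_h<\ell_h$ of points reducing to a node, $\tilde s/\xi_h$ is a Laurent series in
$x_h$. Its dominant exponent near the end $h$ is $\ord_hs$. By \eqref{flip}, its dominant
exponent near the other end is $-\ord_\hb s-\epsilon_h$. By the Newton polygon, it has
$\ord_hs+\ord_\hb s+\epsilon_h$ zeros. So $D'$ is the cycle \eqref{cycle}.

Thus $\Gamma\to Z$ is finite and birational, and it is an isomorphism as $Z$ is normal.
By Lemma~\ref{bound}, only finitely many $D\in\|I\|$ give the same cycle. So $Z$ is
finite over $\Sym^d_B\X\times_BT$. It is also normal and flat over $B$. The scheme
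$\sS\times_\sP T$ has the same three properties and the same generic fiber, so the two
coincide.
\end{proof}

\section{The fibers of the Abel map}
\label{fibers}

\begin{nota}\label{CS}{\it Cartwright--Sturmfels ideals.}
A multihomogeneous ideal in the coordinate ring of a product of projective spaces is
{\it Cartwright--Sturmfels}, or CS, if it has the multigraded Hilbert series of a radical
Borel-fixed ideal. We use the following facts; see \cite{CDG}, Prop.~1.6, Thm.~1.16 and
Cor.~1.19.
\begin{enumerate}[{\bf (A)}]
\item A CS ideal is radical, and so is its generic initial ideal.
\item The ideal of $2\times2$ minors that defines the diagonal of $(\PP^n)^r$ is CS.
\item A CS ideal remains CS after adding a linear form in the variables of one factor,
and after eliminating variables.
\end{enumerate}
The scheme $Y$ defined by a CS ideal satisfies $H^i(\O_Y)=0$ for $i>0$. Indeed, by
semicontinuity we may assume that the ideal is radical and Borel-fixed. Then $Y$ is a
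union of products of linear spaces taken from fixed coordinate flags. Any intersection of
such products is again a nonempty product of this kind, and the claim follows by
Mayer--Vietoris.
\end{nota}

\begin{prop}\label{reduced}
The scheme $Z_I$ is reduced, and $H^i(\O_{Z_I})=0$ for $i>0$.
\end{prop}

\begin{proof}
It suffices to find a scheme $Y\subseteq\prod_v\PP(k^J)$, defined by a CS ideal, such that
$Y\cap\Omega=M_I\cap\Omega$ as sets. Both sides are then reduced, by (A) and
Lemma~\ref{charts}, so they are equal as schemes. Let $\Pi$ be the zero scheme of the
linear forms defining $Z$. Then $Z_I=Y\cap\Pi\cap\Omega$ by Proposition~\ref{Z}\,(i). Being
proper, $Z_I$ is open and closed in $Y\cap\Pi$, whose ideal is CS by (C). The proposition
follows.

To construct $Y$, fix a small rational number $\eta>0$. Let $J'$ be defined like $J$,
except that we do not identify $(h,i)$ with $(\hb,-i-1)$ when $\epsilon_h=1$. For such a
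pair $j=(h,i)$, let $m'_{j,v}$ be obtained from $m_{j,v}$ by the substitution
$$
u_h=t^{(1-\eta)\ell_h},\qquad u_\hb=t^{\eta\ell_h}.
$$
For the other indices put $m'_{j,v}:=m_{j,v}$. Over a finite extension of $R$, let
$M'\subseteq\prod_v\PP(k^{J'})$ be the closure of the locus $z_{j,v}=m'_{j,v}z_j$. Its generic
fiber is a rescaled diagonal, and its multigraded coordinate ring is flat. So the
specialization of its ideal is CS by (B).

For each doubled index and each $v$, eliminate one of the two variables, keeping
$z_{(h,i),v}$ when $v=v(h)$. By (C) we get a CS ideal. The scheme $Y\subseteq\prod_v\PP(k^J)$
it defines is the closure of the image $Y^\circ$ of the closed fiber of $M'$ under the
coordinate projection, where that projection is defined.

The closed points of $M'$ are given by \eqref{lift}, with $m'$ in place of $m$. For a
doubled index $j=(h,i)$ we now have $\gamma_j=t^{(i+1-\eta-\delta_h)\ell_h}$, and the
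coordinate $z_{j,v(\hb)}$ has been forgotten. So the only condition on $z_{j,v(h)}$ is that
it vanish when $i<\delta_h-1+\eta$. Any value allowed by this condition is obtained by taking
$\beta_j:=z_{j,v(h)}$ in the proof of Lemma~\ref{points}. The rest of that proof is
unchanged. Hence $Y^\circ\cap\Omega$ is the set described in Lemma~\ref{points}, with
$\ord_hs>\delta_h-1$ replaced by $\ord_hs\geq\delta_h-1+\eta$ when $\epsilon_h=1$.

Only finitely many tuples $(\lfloor\delta_h\rfloor)_h$ occur in Lemma~\ref{points}. Choose one
$\phi$ for each, and take $\eta$ so small that $\lfloor\delta_h\rfloor\geq\delta_h-1+\eta$ for
these $\phi$. Then $Y^\circ\cap\Omega=M_I\cap\Omega$. This set is closed in $\Omega$, so it
equals $Y\cap\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (i)}]
By Propositions~\ref{Z}, \ref{chart} and \ref{reduced}, the fiber $Z_I$ of $\tilde\alpha$ over
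$I$ is the reduced projective scheme $\|I\|$. Formula \eqref{cycle} holds on it, and its
structure sheaf has no higher cohomology.

Next we compare $Z_I$ with $S_I:=\alpha^{-1}([I])$. There is nothing to do if $\sP=P$. In
general, put $\sP_I:=q^{-1}([I])$ and $\sS_I:=\tilde\alpha^{-1}(\sP_I)$. The unique closed point
of $\sP_I$ is the closed substack $BH$, where $H:=\operatorname{Aut}(I)/\mathbb G_m$ is a torus.
Let $\mathcal J$ be its ideal. The group $H$ acts trivially on the reduced scheme $Z_I$, as it
preserves the finite map to $\Sym^dX$. So the closed substack $[Z_I/H]$ of $\sS_I$ has good
moduli space $Z_I$, and $Z_I\to S_I$ is a closed embedding.

The finite map $\sS_I\to S_I\times\sP_I$ is therefore a closed embedding over the closed point
of $\sP_I$. By Nakayama's lemma and the properness of $S_I$, it is a closed embedding. So the
ideal of $[Z_I/H]$ in $\sS_I$ is a quotient of $\O_{S_I}\boxtimes\mathcal J$. Now
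$H^0(\mathcal J)=0$, because $H^0(\O_{\sP_I})=k$. Taking direct images on $S_I$, which is exact,
we see that the ideal of $Z_I$ in $S_I$ is zero.

Finally, let $s\in H_\phi(I)$ and $s'\in H_{\phi'}(I)$ be nondegenerate. Let $a$ be a value of
$\phi-\phi'$, and put $\psi:=\min(\phi,\phi'+a)$. Let $\sigma$ equal $s$ on the components where
$\psi=\phi$, and $0$ on the others. Then $\sigma\in H_\psi(I)$. Indeed, if $\psi=\phi$ at $v(h)$,
then $\delta_h(\psi)\leq\delta_h(\phi)$. When this inequality is strict, both sides of the matching
condition vanish. When it is an equality, $\psi=\phi$ at $v(\hb)$ too, and the condition is that
for $s$. Likewise, the section $\sigma'$ equal to $s'$ where $\psi=\phi'+a$, and to $0$ elsewhere,
lies in $H_\psi(I)$.

The divisors of $\sigma+\lambda\sigma'$, for general $\lambda\in k$, sweep out a rational curve or a
point of $\|I\|$. Their limit at $\lambda=0$ agrees with $\dv s$ where $\phi-\phi'\leq a$, and with
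$\dv s'$ elsewhere. Their limit at $\lambda=\infty$ has the same description with $\phi-\phi'<a$. As
$a$ runs through the at most $\#V$ values of $\phi-\phi'$, we get a chain from $\dv s'$ to $\dv s$.
\end{proof}

\section{The image of the Abel map}
\label{image}

Let $\tilde M$ be the normalization of $M_0$. It is a toric variety, projective over $T_0$. For
$a\in\Z^V$ let $\O(a)$ be the line bundle on $\tilde M$ pulled back from $\prod_v\PP(k^J)$, and put
$|a|:=\sum a_v$. A proper toric morphism with connected fibers satisfies $R\pi_*\O=\O$; see
\cite{Da}. Together with duality, this gives
\begin{equation}\label{zero}
R\Gamma(\tilde M,\O)=\Gamma(T_0,\O),\qquad H^i(\tilde M,\omega)=0\ \text{ for }i\neq\#J-1.
\end{equation}

\begin{lemma}\label{vanish}
Let $a\in\Z_{\geq0}^V$ be nonzero. Then:
\begin{enumerate}[{\rm (i)}]
\item $H^i(\tilde M,\O(-a))=0$ for $i\geq|a|$;
\item $H^i(\tilde M,\omega(a))=0$ for $i>0$.
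\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii). The bundle $\O(a)$ is globally generated, and it is ample on the generic fiber
over $T_0$. So the total space $\mathbb V$ of $\O(-a)$ is proper and birational over an affine toric
variety. By duality, as for \eqref{zero}, $H^i(\omega_{\mathbb V})=0$ for $i>0$. But
$H^i(\omega_{\mathbb V})=\bigoplus_{r\geq1}H^i(\tilde M,\omega(ra))$.

For (i), we regard a monomial as a linear function on the support of the fan, and denote this
function by $\val$. The support is the product of the cone of $T_0$ and $\RR^J/\RR$. The slice
$\val t=1$ of its interior is
$$
\Delta:=\Box\times\RR^J/\RR.
$$
Here $\Box$ is an open box, with one coordinate $\upsilon_e=\val u_h\in(0,\ell_h)$ for each node $e$
where $I$ is not invertible. The coordinates on $\RR^J$ are $\zeta_j=\val z_j$.

The cohomology of $\O(-a)$ is graded by the monomials $\mu\prod z_j^{-\kappa_j}$, where $\mu$ is a
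Laurent monomial in $t$ and the $u_h$, and $\sum\kappa_j=|a|$. Fix such a monomial. It is a section
over the chart of a cone if and only if the function
$$
\Phi:=\val\mu-\sum_j\kappa_j\zeta_j+\sum_va_v\min_j(\zeta_j+\val m_{j,v})
$$
is nonnegative on that cone. By \cite{Da}, Thm.~7.2, the corresponding graded piece of $H^i$ is the
$i$-th cohomology of the support of the fan relative to the open set $\{\Phi<0\}$, with coefficients
in $k$. The support is a manifold with boundary, so we may replace it by its interior, and then by
$\Delta$. Put $C:=\{\Phi\geq0\}\subseteq\Delta$. By Poincar\'e duality, the graded piece is dual to
$H_c^{\dim\Box+\#J-1-i}(C)$. So we have to prove that
\begin{equation}\label{goal}
H^r_c(C)=0\quad\text{for}\quad r<\dim\Box-\sum_j(\kappa_j-1).
\end{equation}

Suppose first that some $\kappa_j\leq0$. Then $\Phi$ is nondecreasing in $\zeta_j$, and tends to
$-\infty$ as $\zeta_j\to-\infty$. So each line in the direction of $\zeta_j$ meets $C$ in a closed
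half-line or not at all. A closed half-line has no cohomology with compact supports, so $H^*_c(C)=0$
by the Leray spectral sequence.

Suppose now that all $\kappa_j\geq1$. We exchange the variables $\zeta$ for variables $\phi\in\RR^V$.
Let $\tilde C\subseteq\Box\times(\RR^J\times\RR^V)/\RR$ be defined by
\begin{gather*}
\phi(v)\leq\zeta_j+\val m_{j,v},\qquad|\phi(v)-\phi(w)|\leq N\qquad\text{for all }j,v,w,\\
\val\mu-\sum\kappa_j\zeta_j+\sum a_v\phi(v)\geq0.
\end{gather*}
Forgetting $\phi$ maps $\tilde C$ onto $C$. This map has convex fibers, and it is proper because
$a\neq0$. Forgetting $\zeta$ is also proper with convex fibers, because all $\kappa_j>0$. Its image
$C'$ is defined by $|\phi(v)-\phi(w)|\leq N$ and $\Psi\geq0$, where
$$
\Psi:=\val\mu+\sum_va_v\phi(v)-\sum_j\kappa_j\max_v\bigl(\phi(v)-\val m_{j,v}\bigr).
$$
Hence $H_c^*(C)=H_c^*(\tilde C)=H^*_c(C')$.

Fix $\phi$ with $|\phi(v)-\phi(w)|\leq N$ for all $v,w$. For $j\in J_w$, the $j$-th maximum does not
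depend on $\upsilon$. For $j=(h,i)\in J_e$, it is attained at $v(h)$ or $v(\hb)$, and it depends at most
on $\upsilon_e$. By \eqref{ratio}, its slope changes only where $\val u_h=(\delta_h-i)\ell_h$, and there it
changes by $1$. This point lies in $(0,\ell_h)$ for at most one $j\in J_e$. So $\Psi$ is a constant plus a
sum of functions $\Psi_e(\upsilon_e)$, each with integer slopes and at most one break. The size of the
break is $\kappa_j$ for some $j\in J_e$.

Call the coordinate $\upsilon_e$ good if $e\notin E$, or if $\kappa_j=1$ for all $j\in J_e$. Then the slopes
of $\Psi_e$ are equal or are consecutive integers, so $\Psi_e$ is monotone. The number $r_0$ of good
coordinates is at least $\dim\Box-\sum(\kappa_j-1)$.

Project $C'$ by forgetting the good coordinates. After a monotone reparametrization of each of them, a
fiber is a closed subset of $\RR^{r_0}$ that is stable under increasing any coordinate. If it is neither
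empty nor all of $\RR^{r_0}$, it meets every line of direction $(1,\dots,1)$ in a closed half-line. So every
fiber has $H^r_c=0$ for $r<r_0$. The Leray spectral sequence gives \eqref{goal}.
\end{proof}

\begin{prop}\label{koszul}
The map $R_I\to H^0(Z,\O_Z)$ is surjective, and $H^i(Z,\O_Z)=0$ for $i>0$. If $d\leq g$, then
$H^i(Z,\omega_Z)=0$ for $i>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{charts} and Proposition~\ref{Z}, the scheme $Z$ is cut out in $\tilde M\times_{T_0}T$ by a
regular sequence. So $\O_Z$ has a Koszul resolution $\mathcal K_\bullet$, where $\mathcal K_r$ is a sum of
bundles $\O(-a)$ with $a\geq0$ and $|a|=r$. Lemma~\ref{vanish} and \eqref{zero} persist under the flat base
change to $T$. The group $H^i(\mathcal K_r)$ contributes to $H^{i-r}(\O_Z)$, and the only nonzero group with
$i-r\geq0$ is $H^0(\mathcal K_0)=R_I$. This proves the first assertion.

The dual complex resolves $\omega_Z$, and $H^i(\mathcal K_r^\vee\otimes\omega)$ contributes in degree
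$i+r-\deg A$. For $r>0$ only $i=0$ occurs. For $r=0$ only $i=\#J-1=d+\deg A-g$ occurs. If $d\leq g$, all
these degrees are at most $0$.
\end{proof}

To pass from $\sS$ to $S$ we need one more lemma, which is trivial when $\sP=P$. Dualizing sheaves are
relative to $B$.

\begin{lemma}\label{omega}
The scheme $S$ has rational singularities and reduced closed fiber, and $q'_*\omega_\sS=\omega_S$.
\end{lemma}

\begin{proof}
By Propositions~\ref{Z} and \ref{chart}, the closed fiber of $\sS$ is reduced. Hence so is that of $S$. Let
$z\in\|I\|$ be a closed point of $S$, with $I$ polystable. For an $\O_{S,z}$-module $\mathcal N$ we have
$\mathcal N=q'_*q'^*\mathcal N$, and the support of a nonzero section of $q'^*\mathcal N$ contains the unique
closed point of $\sS$ over $z$. So $\O_{S,z}\to\O_{Z,z}$ is pure. By Proposition~\ref{Z}\,(iii), $\O_{S,z}$ is a
pure subring of a regular local ring. An excellent local ring that contains a field and has this property is
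pseudo-rational. This is \cite{Sc} in characteristic $0$, and follows from \cite{HH}, Prop.~4.12 and \cite{Sm}
in positive characteristic.

We claim that the sheaves at the generic points of the closed fiber of $\sS$ are simple. The $k$-points of this
fiber are pairs $(I,D)$ with $D\in\|I\|$. Fix the nodes where $I$ is not invertible, and the orders of $D$ at the
branches; there are finitely many choices. The rest of $D$ is effective, say of degree $d_0$, so $D$ depends on
$d_0$ parameters. The divisor $D$ determines the pair $(L,s)$ up to isomorphism. The sheaf $I$ is then given by
one gluing constant at each node where it is invertible. If such a node is not in the support of the cycle
\eqref{cycle}, then $\ord_hs=\delta_h$ at both branches, and the matching condition determines the gluing. There
are at most $d-d_0$ other nodes.

So the pairs $(I,D)$ vary in finitely many families of dimension at most $d$. Those for which the torus
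$\operatorname{Aut}(I)/\mathbb G_m$ is nontrivial therefore form a substack of dimension less than $d$. The closed
fiber of $\sS$ has pure dimension $d$, and the claim follows.

Simple sheaves are parametrized by a scheme; see \cite{Es}, Thm.~B. So near each generic point $\xi$ of its closed
fiber, $\sS$ is a normal scheme birational to $S$. As $\omega_\sS$ is reflexive, a section of $q'_*\omega_\sS$ over an
open set $U\subseteq S$ is a regular $d$-form on $U_K$ that is regular at each $\xi$ over $U$. Every section of
$\omega_S$ has this property, because $S$ has rational singularities. Conversely, $q'$ is surjective, so each generic
point of the closed fiber of $U$ is the image of some $\xi$. The two local rings are then the same discrete
valuation ring. So $q'_*\omega_\sS=\omega_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (ii)} and {\rm (iii)}]
By Propositions~\ref{chart} and \ref{koszul} and flat base change, the map $\O_\sP\to\tilde\alpha_*\O_\sS$ is
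surjective, and $R^i\tilde\alpha_*\O_\sS=0$ for $i>0$. Applying the exact functor $q_*$ gives (ii).

It follows that $W$ is normal. Since $\O_W/t\O_W$ embeds in $\alpha_*(\O_S/t\O_S)$, the closed fiber of $W$ is
reduced by Lemma~\ref{omega}.

Suppose that $d\leq g$. Then $\alpha:S\to W$ is birational. By Lemma~\ref{omega} and Proposition~\ref{koszul},
$$
R^i\alpha_*\omega_S=q_*R^i\tilde\alpha_*\omega_\sS=0\quad\text{for }i>0.
$$
By (ii) and duality, $R\alpha_*\omega_S$ is a shift of the dualizing complex of $W$. So $W$ is Cohen--Macaulay and
$\alpha_*\omega_S=\omega_W$. Any normal modification of $W$ is dominated by a normal modification of $S$. As $S$ has
rational singularities, so does $W$.

If $d>g$, then $W=P$. As in Lemma~\ref{omega}, the local ring of $P$ at $[I]$ is pure in the completed toric ring
$R_I$. So $P$ has rational singularities.

Finally, the closed fibers of $S$ and $W$ are Cartier divisors in Cohen--Macaulay schemes, hence are
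Cohen--Macaulay.
\end{proof}

\section{Injectivity of the Abel map}
\label{inj}

Say that a sheaf $I$ {\it moves} if, for some $\phi$, the restriction of $H_\phi(I)$ to every component is nonzero,
and its restriction to some component has dimension at least $2$. On a smooth curve this means $h^0(I)\geq2$.

\begin{cor}\label{embed}
Let $I$ be polystable with $[I]\in W$. Then $\alpha:S\to W$ is an isomorphism over a neighborhood of $[I]$ if and only
if $I$ does not move. In particular, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\alpha$ is a closed embedding;
\item $\alpha$ is injective on the closed fiber;
\item no polystable sheaf moves.
\end{enumerate}
They hold for every $f$ and $P$ if each component of $X^\nu$ has gonality greater than~$d$.
\end{cor}

\begin{proof}
Finitely many spaces $H_\phi(I)$ contribute to $\|I\|$, so $\|I\|$ is finite if and only if $I$ does not move. In that
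case $\alpha$ is finite over a neighborhood of $[I]$ by Theorem~\ref{main}\,(i). It is an isomorphism there because
$\alpha_*\O_S=\O_W$.

Suppose that $I$ moves, and that $H_\phi(I)$ has dimension at least $2$ on $X_v$. General sections $s\in H_\phi(I)$ have
the same orders at the branches. The remaining parts of the divisors $\dv s_v$ are effective, linearly equivalent and
not all equal. They have degree at most $d$ by \eqref{cycle}. So $X^\nu_v$ has gonality at most $d$.
\end{proof}

\begin{nota}\label{degone}{\it The first Abel map.}
Let $\X$ be regular, let $X$ be stable and $1$-general, and let $P=\overline{P^1_f}$. The Abel map is defined on the
smooth locus of $f$ by the N\'eron mapping property, so $\rho:S\to\X$ is an isomorphism away from the nodes. At a node
we have $t=x_hx_\hb$. So a curve of $S$ lying over a node would have multiplicity at least $2$ in the closed fiber,
contrary to Theorem~\ref{main}\,(iii). Hence $S=\X$: the first Abel map extends to $\X$, as in \cite{CE}, Thm.~5.5.

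By Theorem~\ref{main}\,(i), its nonempty fibers are reduced points or reduced connected subcurves. On the smooth
points of a component the map is $p\mapsto\O_X(p)$, up to a fixed twister. So a component is contracted if and only if
it is a separating line, that is, a smooth rational component that meets the rest of $X$ in separating nodes; see
\cite{CE}, Lemma~4.13. This gives \cite{CE}, Prop.~5.9.
\end{nota}

We close by showing that Theorem~\ref{main} does not extend to bases of arbitrary dimension.

\begin{example}\label{versal}
Assume that $k$ has characteristic $0$. Let $C_1$ be a smooth plane sextic, and $r_1,r_2$ two general points of it.
The tangent line at $r_i$ cuts out $2r_i+D_i$, where $D_i$ has degree $4$ and misses $r_1$ and $r_2$. We have
$h^0(D_i)=1$, as $C_1$ has gonality $5$. Glue $r_1,r_2$ to two Weierstrass points of a hyperelliptic curve $C_2$ of
genus at least $31$. We get a $4$-general stable curve $X$ on which the multidegree $(0,4)$ is balanced. Let $I$ be a
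line bundle with
\begin{align*}
I|_{C_1}&\cong\O(D_2-3r_1-r_2)\cong\O(D_1-r_1-3r_2),\\
I|_{C_2}&\cong\O(3r_1+r_2)\cong\O(r_1+3r_2).
\end{align*}

Take any smoothing and a nondegenerate $(s_1,s_2)\in H_\phi(I)$. Let $\delta_i$ be the value of $\delta_h$ at the branch of
$r_i$ on $C_2$. The two $\delta_i$ have the same sign, and
$$
\ord_{r_i}s_2\geq\delta_i\geq-\ord_{r_i}s_1.
$$
Since $I|_{C_1}$ has no sections, $\delta_i>0$. So $s_2$ is regular, with orders $(1,1)$, $(3,1)$ or $(1,3)$ at
$(r_1,r_2)$. The poles of $s_1$ are then bounded by $3r_1+r_2$ or by $r_1+3r_2$. As $h^0(D_i)=1$, there are two
possibilities. Either $(\delta_1,\delta_2)=(3,1)$ and the cycle \eqref{cycle} is $D_2$, or $(\delta_1,\delta_2)=(1,3)$ and
it is $D_1$.

Both cases occur. Choose a smoothing whose exponents $\ell_h$ at $(r_1,r_2)$ are $(1,3)$ in the first case and $(3,1)$
in the second. One matching condition is met by rescaling $s_2$, and the other by rescaling the smoothing parameter of
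a node.

Now consider the closure of the graph of the fourth Abel map over the versal deformation of $X$. Each of its points
over $X$ is a limit along some smoothing. So its fiber over $I$ consists of the two points $D_1$ and $D_2$, and is
disconnected. By Zariski's connectedness theorem, the closure of $W_4$ over the versal deformation is not normal at
$I$.
\end{example}

\end{document}
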